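\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P_0}
\newcommand{\E}{\mathbb E_0}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exact lower tail asymptotics for the energy\\ of a charged polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the logarithmic asymptotics, with the exact constant, of the annealed
lower tails of the energy of a randomly charged polymer in dimension $d\ge3$.
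One variational formula covers the Gaussian regime, the folded regime, and the
crossover between them. As an application, the annealed Gibbs measure folds at a
single critical temperature, with a first order transition. In dimension three,
above this temperature, the polymer is asymptotically a random walk in total
variation.
\end{abstract}

\section{Introduction}

Asselah \cite{A} estimated the speed of decay of the lower tails for the energy of
a charged polymer. Our aim is to obtain a true equivalent for the logarithm of
these tails, at every scale of deviation. We keep the model of \cite{A}, which has
two independent ingredients.
\begin{itemize}
\item[(i)] A random walk $\{S(k)\}$ on $\Z^d$, $d\ge 3$, which stays put or moves
to a given neighbor with the same probability $D=1/(2d+1)$. Its law, when started
at $z$, is $\mathbb P_z$. We set $c_d=\sum_{k\ge1}\PP(S(k)=0)$.
\item[(ii)] Charges $\{\eta(k)\}$, with law $Q$, which are independent copies of a
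variable $\eta$ with mean $0$, variance $1$ and $E[\eta^4]<\infty$.
\end{itemize}
The annealed law is $P=\PP\otimes Q$, and the energy is
\begin{equation}\label{def-H}
H_n=\sum_{0\le i\ne j<n}\eta(i)\eta(j)\ind\{S(i)=S(j)\}.
\end{equation}
In terms of the local times $l_n(z)=\sum_{k<n}\ind\{S(k)=z\}$ and the local
charges $\check q_n(z)=\sum_{k<n}\eta(k)\ind\{S(k)=z\}$, we have
\[
H_n=\check X_n+\sum_{k<n}(1-\eta(k)^2),\qquad\text{where}\quad
\check X_n=\sum_{z\in\Z^d}\big(\check q_n(z)^2-l_n(z)\big).
\]
Note that $\check X_n\ge -n$, and that $H_n=\check X_n$ when $\eta=\pm1$.

The model goes back to Kantor and Kardar \cite{KK}. For symmetric sub-Gaussian
charges, Chen \cite{Ch} showed that deviations $x_n=\sqrt{nb_n}$ have a Gaussian
cost when $b_n\to\infty$ and $b_n=o((n/\log n)^{1/4})$. To describe larger
deviations, set
\[
\gamma=\tfrac45,\quad x_n^*=n^{2/3}\quad\text{if }d=3,\qquad
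\gamma=\tfrac d{d+2},\quad x_n^*=n^{\frac{d+2}{d+4}}\quad\text{if }d\ge4,
\]
and
\begin{equation}\label{def-zeta}
\zeta_n=\min\Big(\frac{x_n^2}{n},\ n^{\frac d{d+2}}
\Big(\frac{x_n}n\Big)^{\gamma}\Big).
\end{equation}
The two terms are equal at $x_n=x_n^*$. Theorems 1.1--1.3 of \cite{A} show that
$-\log P(\check X_n\le -x_n)$ is of order $\zeta_n$ when $d=3$ and $x_n/x_n^*$ is
large, and when $d\ge4$ and $n^{2/3}\le x_n\le n^{-\eps}x_n^*$. When $d\ge4$ and
$x_n>x_n^*$, the upper and lower bounds differ by a factor $n^\eps$. (Here $x_n/n$
stays away from $1$.) This gap is attributed in \cite{A} to a conjectured estimate
on the level sets of $l_n$. Asselah and Schapira \cite{AS20} have since proved such
an estimate for levels above $C\log n$, with unspecified constants.

Exact constants are known for related models. For random walk in random scenery,
Fleischmann, M\"orters and Wachtel \cite{FMW} treat moderate deviations. Gantert,
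K\"onig and Shi \cite{GKS}, following Asselah and Castell \cite{AC}, treat
deviations of order $n$ or more, and leave the intermediate scales open. For
self-intersections far above their mean, see Castell \cite{Ca} and Laurent
\cite{La}. We know of no earlier exact constant for the lower tails of the energy
outside the Gaussian regime.

\paragraph{Heuristics.}
On a site visited many times, $1-\check q_n^2/l_n$ is close in law to $1-Z^2$, with
$Z$ standard Gaussian. The log-Laplace transform and the Cram\'er transform of
$1-Z^2$ are
\[
\Lambda(u)=u-\tfrac12\log(1+2u)\quad(u\ge0),\qquad
I(\psi)=-\tfrac12\big(\psi+\log(1-\psi)\big)\quad(0\le\psi<1).
\]
The walk pays $D\|\nabla f\|_2^2$ to build an occupation profile $f^2$. The charges
pay $\int I(\psi)$ to give $1-\check q_n^2/l_n$ the local average $\psi$. Together
they lower the energy by $\int\psi f^2$. By scaling, lowering the energy by $y$ in
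this way should cost $n^{d/(d+2)}J(y/n)$, where
\begin{equation}\label{def-J}
J(\xi)=\inf\Big\{D\|\nabla f\|_2^2+\int I(\psi):\ \|f\|_2\le1,\
\int\psi f^2\ge\xi\Big\},
\end{equation}
with $f\in H^1(\R^d)$ and $\psi:\R^d\to[0,1)$. This is the type of formula found in
\cite{AC,GKS}, here for the scenery $1-Z^2$. The remainder $x-y$ of a deviation $x$
is left to the short loops of the walk. These do not feel the folding, and they
produce a Gaussian fluctuation with variance $vn$, for some $v>0$. We are led to
\begin{equation}\label{def-In}
\I_n(x)=\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2vn}
+n^{\frac d{d+2}}J\Big(\frac yn\Big)\Big\}.
\end{equation}
Our main result is that this formula is exact. We write $a_n\sim b_n$ when
$a_n/b_n\to1$, and $a_n\asymp b_n$ when the ratio stays between two positive
constants.

\begin{theorem}\label{th-main}
Assume $d\ge3$, $x_n/\sqrt n\to\infty$ and $\limsup x_n/n<1$. Then, with
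$v=4c_d+E[\eta^4]-1$,
\begin{equation}\label{main}
-\log P(\check X_n\le-x_n)\sim\I_n(x_n).
\end{equation}
Assume moreover that $E[\exp(\lambda|\eta|^\alpha)]<\infty$ for some $\lambda>0$
and $0<\alpha\le2$, and that $\zeta_n=o(x_n^{\alpha/2})$, which always holds if
$\alpha>\frac{2d}{d+2}$. Then \eqref{main} holds for $H_n$, with $v=4c_d$.
\end{theorem}

We shall see that $J(\xi)\sim K_d\,\xi^\gamma$ as $\xi\to0$, with $0<K_d<\infty$.
For $d\ge4$, $K_d$ is the infimum in \eqref{def-J} with $\xi=1$ and no constraint
on $\|f\|_2$. If $C_{GN}$ is the best constant in the inequality
$\|f\|_4^4\le C_{GN}\|\nabla f\|_2^3\|f\|_2$ on $\R^3$, then
\begin{equation}\label{K34}
K_3=\frac53\,D^{3/5}\Big(\frac3{8C_{GN}}\Big)^{2/5},\qquad\text{and}\qquad
K_4=\Big(\frac{2\pi^2}9\Big)^{1/3}.
\end{equation}

\begin{corollary}\label{cor-main}
Assume $x_n/\sqrt n\to\infty$, $x_n/n\to0$ and $x_n/x_n^*\to\xi\in[0,\infty]$. Let
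\[
\xi_c=\frac{2-\gamma}{2(1-\gamma)}\big(2(1-\gamma)vK_d\big)^{\frac1{2-\gamma}}.
\]
Then
\[
-\log P(\check X_n\le-x_n)\sim
\begin{cases}
x_n^2/(2vn)&\text{if }\xi\le\xi_c,\\[3pt]
\dfrac{(x_n^*)^2}n\,\displaystyle\min_{0\le y\le\xi}
\Big\{\frac{(\xi-y)^2}{2v}+K_dy^\gamma\Big\}&\text{if }\xi_c<\xi<\infty,\\[8pt]
K_3\,x_n^{4/5}n^{-1/5}&\text{if }\xi=\infty,\ d=3,\\[3pt]
K_d\,x_n^{d/(d+2)}&\text{if }\xi=\infty,\ d\ge4.
\end{cases}
\]
In the second case, the minimum is strictly less than $\xi^2/(2v)$.
\end{corollary}

The remaining deviations bring $\check X_n$ close to its minimum. Let $\omega_d$ be
the volume of the unit ball, let $\lambda_d$ be the first Dirichlet eigenvalue of
$-\Delta$ in this ball, and set
$\chi_d=\min_{R>0}\{D\lambda_dR^{-2}+\frac12\omega_dR^d\}$.

\begin{theorem}\label{th-edge}
Assume $d\ge3$ and $n^{\frac d{d+2}}\le m_n=o(n)$. Then
\begin{equation}\label{edge}
-\log P(\check X_n\le-n+m_n)\sim
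\chi_d\,n^{\frac d{d+2}}\Big(\log\frac n{m_n}\Big)^{\frac2{d+2}}.
\end{equation}
If $\eta=\pm1$ and $1\le m_n\le n^{\frac d{d+2}}$, then \eqref{edge} holds with
$n^{\frac d{d+2}}$ in place of $m_n$ on the right.
\end{theorem}

\begin{remark}
For $\eta=\pm1$, the two theorems cover all $x_n\le n-1$ with
$x_n/\sqrt n\to\infty$. For other charges we do not treat $m_n<n^{d/(d+2)}$. Finer
properties of $\eta$ eventually matter there: for instance $P(\check X_n=-n)=0$ if
$\eta$ has a density.
\end{remark}

\begin{remark}
The scale $x_n^{\alpha/2}$ in Theorem~\ref{th-main} cannot be improved. Suppose that
$\eta$ is symmetric, with $-\log Q(\eta>t)\asymp t^\alpha$. Let the walk pause once
at the origin and never come back, and ask that $\eta(0)\ge\sqrt{x_n}$ and
$\eta(1)\le-\sqrt{x_n}$. The rest of the energy has variance $O(n)$, so that
$P(H_n\le-x_n)\ge\exp(-Cx_n^{\alpha/2})$. Thus \eqref{main} fails for $H_n$ when
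$\zeta_n/x_n^{\alpha/2}\to\infty$.
\end{remark}

We turn to the annealed Gibbs measure, for $\eta=\pm1$. We include the temperature
scale in the notation: for $\beta>0$,
\[
dP_{n,\beta}=\frac{\exp(-\beta n^{-\frac2{d+2}}H_n)}{Z_n(\beta)}\,dP,
\qquad Z_n(\beta)=E\big[\exp(-\beta n^{-\frac2{d+2}}H_n)\big].
\]
At a temperature which does not scale with $n$, the speed
$n^{d/(d+2)}(\log n)^{2/(d+2)}$ already appears in work of Biskup and K\"onig, as
reported in \cite{A}, and in \cite[Chapter 8]{dH} and \cite{BHP}. On our scale, and
for $d=3$, Proposition 1.7 of \cite{A} gives two constants $\beta_1<\beta_2$. The
polymer folds when $\beta>\beta_2$, and its local times are $O(n^{1/5})$ when
$\beta<\beta_1$. Remark 1.8 of \cite{A} conjectures that they are then $O(\log n)$.
We close the gap between $\beta_1$ and $\beta_2$, and prove this conjecture. Set
\[
\beta_c=\inf_{0<\xi<1}\frac{J(\xi)}\xi,\qquad
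\mathsf F(\beta)=\sup_{0\le\xi<1}\big(\beta\xi-J(\xi)\big).
\]

\begin{proposition}\label{prop-gibbs}
Assume $d\ge3$ and $\eta=\pm1$. Then $0<\beta_c<\infty$, and the following holds.
\begin{itemize}
\item[(i)] $n^{-\frac d{d+2}}\log Z_n(\beta)\to\mathsf F(\beta)$. The function
$\mathsf F$ vanishes on $(0,\beta_c]$, and its right derivative at $\beta_c$ is
positive.
\item[(ii)] If $\beta>\beta_c$, then for $a$ large enough
\[
\lim_{n\to\infty}P_{n,\beta}\Big(\big|\{z:\ a^{-1}n^{\frac2{d+2}}\le l_n(z)\le
a\,n^{\frac2{d+2}}\}\big|\ge a^{-2}n^{\frac d{d+2}}\Big)=1.
\]
\item[(iii)] If $\beta<\beta_c$, then
$\log Z_n(\beta)\sim2c_d\beta^2n^{\frac{d-2}{d+2}}$.
\item[(iv)] If $\beta<\beta_c$ and $d=3$, the total variation distance between the
laws of $(S(k))_{k<n}$ under $P_{n,\beta}$ and under $\PP$ tends to $0$. In
particular, $P_{n,\beta}(\max_zl_n(z)\ge b\log n)\to0$ for $b$ large enough.
\end{itemize}
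\end{proposition}

\begin{remark}
The energy in \cite{Ch} is a sum over $i<j$, which is half of \eqref{def-H}. The
constant $c_d\beta^2/2$, which stands in \cite{A} in place of our $2c_d\beta^2$,
corresponds to that normalization.
\end{remark}

The main step is Proposition~\ref{prop-cells}. It replaces $l_n$, inside
$\sum_z\Lambda(\theta l_n(z))$, by one of a small number of deterministic profiles,
and isolates the contribution of short loops. It rests on the concavity of
$\Lambda'$, and needs no compactification of space. Two ideas in its proof have
precedents. Asselah and Schapira \cite{AS17} compare a functional of the range with
its conditional expectations over time windows. Cutting a probability space into few
pieces, on which a nonlinear functional is close to its value at the barycenter, is
in the spirit of Chatterjee and Dembo \cite{CD} and Eldan \cite{El}.

Section~\ref{sec-prel} collects estimates on the charges, on the walk and on $J$.
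The upper bounds in Theorems~\ref{th-main} and \ref{th-edge} are proved in
Section~\ref{sec-ub}, and the lower bounds in Section~\ref{sec-lb}.
Section~\ref{sec-gibbs} deals with the Gibbs measure.

\section{Preliminaries}\label{sec-prel}

Throughout, $n$ is large, and $c,C$ are positive constants which do not depend on
$n$. We set $\kappa=1+2c_d$. In the setting of Theorem~\ref{th-main}, we define
$\theta_n=\zeta_n/x_n$. From \eqref{def-zeta},
\begin{equation}\label{scales}
\zeta_n\to\infty,\qquad n^{-1/2}\le\theta_n\le n^{-\frac1{d+2}},\qquad
n\theta_n^2\le\zeta_n.
\end{equation}
We call $F(u)=\int_0^uh$ \emph{admissible} if $h$ is concave and nondecreasing,
$h(0)=0$, and $0<h(u)\le\min(2u,1)$ for $u>0$. Then $h$ is $2$-Lipschitz, and
$c\min(u,u^2)\le F(u)\le\min(u,u^2)$. For $\mu:\Z^d\to[0,\infty)$ we write
\[
\Phi_\theta(\mu)=\sum_{z\in\Z^d}F(\theta\mu(z)).
\]
The function $\Lambda$ is admissible, and $F=\Lambda$ except in
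Sections~\ref{sec-cells} and \ref{sec-ubedge}. We shall also use that
$u^2-\Lambda(u)\le\frac43\min(u^2,u^3)$, that $\Lambda$ is superadditive, and that
$\Lambda(u)\ge u\psi-I(\psi)$, with equality when $\psi=\Lambda'(u)$.

\subsection{Sums of independent charges}

We treat $\check X_n$ and $H_n$ together. Let $q_l=\sum_{i<l}\eta(i)$.
\begin{itemize}
\item For $\check X_n$, set $W_n=-\check X_n$, $Y_l=l-q_l^2$ and
$b=(E[\eta^4]-3)/2$.
\item For $H_n$, first replace each charge by $\eta(i)\ind\{\eta(i)^2\le x_n\}$.
This changes $H_n$ with probability at most $Cn\exp(-\lambda x_n^{\alpha/2})$, which
is $o(e^{-M\zeta_n})$ for every $M$. With the truncated charges, set $W_n=-H_n$,
$Y_l=\sum_{i<l}\eta(i)^2-q_l^2$ and $b=-1$.
\end{itemize}
In both cases $\kappa+b=v/2$. Define
\[
\Gamma(\theta,l)=\log E_Q[e^{\theta Y_l}],\qquad
\Gamma_n(\theta)=\log E_Q[e^{\theta W_n}]=\sum_z\Gamma(\theta,l_n(z)).
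\]

\begin{lemma}\label{lem-site}
Fix $s>0$ and let $\theta=s\theta_n$. Uniformly in $1\le l\le n$,
\[
\Gamma(\theta,l)=(1+o(1))\Lambda(\theta l)+b\theta^2l.
\]
Hence $\Gamma_n(\theta)=(1+o(1))\Phi_\theta(l_n)+bn\theta^2$, uniformly over the
walk. In the case of $\check X_n$, this holds for any positive sequence
$\theta\to0$.
\end{lemma}

\begin{proof}
It is enough to consider sequences $l=l(n)$ along which $u=\theta l$ has a limit
$u_\infty\in[0,\infty]$. We first note that
\begin{equation}\label{site-exp}
E_Q[\exp(p\theta\max(Y_l,0))]\le e^{pu(1+o(1))},\qquad p=1,2.
\end{equation}
For $\check X_n$, this is because $Y_l\le l$. For $H_n$, we have
$\theta x_n^{1-\alpha/2}\to0$, so that the truncated charges satisfy
$2\theta\eta^2\le\frac\lambda2|\eta|^\alpha$. Hence
$E_Q[e^{p\theta\eta^2}]\le1+p\theta+C\theta^2$, and we use
$Y_l\le\sum_{i<l}\eta(i)^2$.

If $u_\infty>0$, then $l\to\infty$, $\theta^2l=o(\Lambda(u))$, and $Y_l/l$ converges
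in law to $1-Z^2$. When $u_\infty<\infty$, \eqref{site-exp} gives uniform
integrability, and $\Gamma(\theta,l)\to\Lambda(u_\infty)$. When $u_\infty=\infty$,
we combine \eqref{site-exp} with
$\Gamma(\theta,l)\ge(1-\delta)u+\log Q(Y_l\ge(1-\delta)l)$, for small $\delta>0$,
and get $\Gamma(\theta,l)\sim u\sim\Lambda(u)$.

If $u_\infty=0$, we expand the exponential. We have $E_Q[Y_l]=0$ and
$E_Q[Y_l^2]=2l^2+2bl$, up to truncation errors smaller than any power of $1/n$. For
$\check X_n$, the remainder after the second order is at most
$u^2E_Q[(Y_l/l)^2\min(u|Y_l|/l,1)]$. This is $o(u^2)$, since the variables
$q_l^4/l^2$ are uniformly integrable: they converge in law to $Z^4$, and their means
tend to $3$. For $H_n$, all moments of $Y_l/l$ are bounded, and the remainder is
$O(u^3)$ by \eqref{site-exp} and the Cauchy--Schwarz inequality. Thus
$\Gamma(\theta,l)=u^2+b\theta^2l+o(u^2)$, while $\Lambda(u)\sim u^2$.
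\end{proof}

\subsection{On local times}

We quote two results. By Becker and K\"onig \cite{BK}, for $q>1$, both
$\|l_n\|_q^q/n$ and its mean converge to a finite constant, the former almost
surely. This constant is $\kappa$ when $q=2$. By \cite{A08}, in the form of
\cite[Lemma 2.7]{A}, for $1<q<\frac d{d-2}$ and $t\ge1$,
\begin{equation}\label{qnorm}
\PP\big(\|l_n\|_q^q-\E\|l_n\|_q^q>tn\big)\le
C\exp\big(-c\,t^{\frac2{d(q-1)}}n^{1-\frac2d}\big).
\end{equation}

For an integer $r\ge1$, the \emph{$r$-cubes} are the sets $rz+\{0,\dots,r-1\}^d$,
$z\in\Z^d$. The operator $\Pi_r$ replaces a function by its average on each
$r$-cube.

\begin{lemma}\label{lem-flat}
Fix $c,\eps>0$. Let $T\ge n^c$ and $r\le T^{0.49}$. For $n$ large, if
$\phi,\phi':\Z^d\to[0,n]$ satisfy $\Pi_r\phi\le\Pi_r\phi'$, then for all $z$
\[
\mathbb E_z[\phi(S(T))]\le(1+\eps)\,\mathbb E_z[\phi'(S(T))]+n^{-2}.
\]
\end{lemma}

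\begin{proof}
By the local limit theorem \cite[Theorem 2.3.11]{LL}, $\PP(S(T)=y)$ is equivalent to
the Gaussian density, uniformly in $|y|\le T^{0.6}$. Since $rT^{0.505}=o(T)$, the
function $\mathbb P_z(S(T)=\cdot)$ varies by a factor at most $1+\eps$ on each
$r$-cube within distance $T^{0.505}$ of $z$. By Hoeffding's inequality, the other
cubes have total mass at most $C\exp(-c'T^{0.01})\le n^{-3}$.
\end{proof}

Let $\F_j=\sigma(S(0),\dots,S(j))$. For $j\le 0$, we let $\F_j$ be trivial and
$l_j=0$.

\begin{lemma}\label{lem-comp}
Let $0<\eps\le1$, $\rho\ge0$, and let $U_j,U_j'\in[0,a]$ be $\F_j$-measurable, with
\[
\E[U_j\mid\F_{j-T}]\le(1+\eps)\E[U'_j\mid\F_{j-T}]+\rho,\qquad 0\le j<n.
\]
Then, for $y>0$,
\[
\PP\Big(\sum_{j<n}U_j\ge(1+\eps)^2\Big(\sum_{j<n}U_j'+n\rho\Big)+y\Big)\le
\exp\Big(-\frac{\eps y}{100\,aT}\Big).
\]
\end{lemma}

\begin{proof}
Let $t=\eps/(100a)$ and $V_j=U_j-(1+\eps)^2U_j'$. Then $tV_j\le1$ and
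$tV_j^2\le\frac\eps6(U_j+U_j')$. Since $e^x\le1+x+x^2$ for $x\le1$,
\[
\E[e^{tV_j}\mid\F_{j-T}]\le1+t\,\E\big[(1+\tfrac\eps6)U_j-
((1+\eps)^2-\tfrac\eps6)U_j'\mid\F_{j-T}\big]\le e^{t(1+\eps)\rho}.
\]
We iterate this along each residue class modulo $T$, and apply H\"older's inequality
to the $T$ classes. This gives
$\E[\exp(\frac tT\sum_j(V_j-(1+\eps)\rho))]\le1$, and Markov's inequality concludes.
\end{proof}

Let $\mathsf p$ be the transition operator of the walk. Its Dirichlet form is
\[
\mathcal E(f)=\langle f,f-\mathsf pf\rangle=D\sum_{\{y,z\}}(f(y)-f(z))^2,
\]
where the sum is over edges. The next lemma is a form of the upper bound of Donsker
and Varadhan \cite{DV}.

\begin{lemma}\label{lem-entropy}
Let $\PP(A)>0$ and $\mu=\E[l_n\mid A]$. Then
$\mathcal E(\sqrt\mu)\le-\log\PP(A)+C\log n$.
\end{lemma}

\begin{proof}
Let $f=\sqrt\mu$, $\delta=n^{-d}$ and $u=f+\delta$. The variable
$\frac{u(S(n))}{u(0)}\prod_{j<n}\frac u{\mathsf pu}(S(j))$ has mean $1$. Jensen's
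inequality under $\PP(\cdot\mid A)$ gives
$\langle\mu,\log(u/\mathsf pu)\rangle\le-\log\PP(A)+C\log n$. Now
\[
\mu\log\frac u{\mathsf pu}\ge\mu\Big(1-\frac{\mathsf pu}u\Big)
=\frac{f^2}{f+\delta}(f-\mathsf pf)\ge f(f-\mathsf pf)-\delta f,
\]
and $\delta\|f\|_1\le\delta\sqrt{n(2n)^d}\le C$.
\end{proof}

\subsection{On the variational problem}

For $f\in H^1(\R^d)$ and $y\ge0$, let
$\Lambda_f^*(y)=\sup_{\theta\ge0}\{\theta y-\int\Lambda(\theta f^2)\}$. This function
is finite and continuous on $[0,\|f\|_2^2)$, and infinite at all other $y>0$. When
$y<\|f\|_2^2$, the supremum is reached at the $\theta$ for which
$\psi=\Lambda'(\theta f^2)$ satisfies $\int\psi f^2=y$, and it equals $\int I(\psi)$.
Hence $\Lambda_f^*(y)=\inf\{\int I(\psi):\int\psi f^2\ge y\}$. After a dilation, we
get for all $N>0$
\begin{equation}\label{Jn}
J_N(y):=N^{\frac d{d+2}}J\Big(\frac yN\Big)
=\inf\big\{D\|\nabla f\|_2^2+\Lambda_f^*(y):\ \|f\|_2^2\le N\big\}.
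\end{equation}

\begin{remark}\label{rem-smooth}
For $0<\xi<1$, the infimum \eqref{def-J} is unchanged if we ask that
$f,\psi\in C_c^\infty$ and $\int\psi f^2>\xi$. The same holds for $K_d$, $d\ge4$.
Indeed, we increase slightly the optimal $\theta$, approximate $f$ in $H^1$ by
functions of $C_c^\infty$ with the same $L^2$ norm, and take
$\psi=\Lambda'(\theta f^2)$. The integrals converge because $u\Lambda'(u)$ and
$I(\Lambda'(u))$ are Lipschitz functions of $u$.
\end{remark}

\begin{lemma}\label{lem-J}
The function $J$ is finite and continuous on $[0,1)$. We have
$J(\xi)\ge K_d\xi^\gamma$, and $J(\xi)\sim K_d\xi^\gamma$ as $\xi\to0$. Moreover
$0<K_d<\infty$, and $K_4$ has the value given in \eqref{K34}.
\end{lemma}

\begin{proof}
Let $d\ge4$. By \eqref{Jn}, $\xi^{-\gamma}J(\xi)=J_{1/\xi}(1)$, which decreases to
$K_d$ as $\xi\downarrow0$. Since $\Lambda(u)\le u^{d/(d-2)}$, Sobolev's inequality
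gives
\begin{equation}\label{sobolev}
\int\Lambda(\theta f^2)\le C\big(\theta\|\nabla f\|_2^2\big)^{\frac d{d-2}}.
\end{equation}
Thus $\Lambda_f^*(1)\ge c\|\nabla f\|_2^{-d}$, and $K_d>0$.

In any dimension, $\Lambda(u)\le u^2$ gives $\Lambda_f^*(y)\ge y^2/(4\|f\|_4^4)$. The
choice $\psi=yf^2/\|f\|_4^4$ shows that the two sides are equivalent when
$\|\psi\|_\infty\to0$. For $d=4$ and $f\in C_c^\infty$, we apply this with $y=1$ to
$R^{-1}f(\cdot/R)$, as $R\to\infty$. For $d=3$, we apply it with $y=\xi\to0$ to
$R^{-3/2}f(\cdot/R)$, where $R=\xi^{-2/5}$. In both cases we obtain the claimed bound
and equivalent, with
\begin{equation}\label{K-quartic}
K_d=\inf\Big\{D\|\nabla f\|_2^2+\frac1{4\|f\|_4^4}\Big\},
\end{equation}
under the constraint $\|f\|_2\le1$ when $d=3$. Optimizing over $\|\nabla f\|_2$ gives
\eqref{K34}. For $d=4$, we use the sharp Sobolev inequality
$\|\nabla f\|_2^2\ge\frac{8\pi}{\sqrt6}\|f\|_4^2$, see \cite[Theorem 8.3]{LiL}.

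On $(0,1)$, $J$ is finite, and it is upper semicontinuous as an infimum of such
functions. Now let $\xi_k\to\xi\in(0,1)$, and take $f_k$ nearly optimal for
$J(\xi_k)$ in \eqref{Jn}. By rearrangement, we can assume that the $f_k$ are radial.
They are bounded in $H^1$. By Strauss' lemma \cite{St}, a subsequence converges to
some $f$, weakly in $H^1$ and strongly in $L^p$, where we fix
$2<p<\min(4,\frac{2d}{d-2})$. The derivative of $t\mapsto\Lambda(\theta t^2)$ is
$O(|t|^{p-1})$, so that $\int\Lambda(\theta f_k^2)\to\int\Lambda(\theta f^2)$ for each
$\theta$. Hence
$\liminf J(\xi_k)\ge D\|\nabla f\|_2^2+\Lambda_f^*(\xi)\ge J(\xi)$.
\end{proof}

Lemma~\ref{lem-J} implies that $\I_n(x_n)\asymp\zeta_n$. It also implies that
$J((1\pm\eps)\xi)/J(\xi)\to1$ as $\eps\to0$, uniformly in $0<\xi\le\xi_0<1$.
Therefore
\begin{equation}\label{I-cont}
\lim_{\eps\to0}\limsup_{n\to\infty}
\Big|\frac{\I_n((1\pm\eps)x_n)}{\I_n(x_n)}-1\Big|=0.
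\end{equation}
Next, for $\|f\|_2^2\le n$ and $0<x<n$,
\begin{equation}\label{I-dual}
D\|\nabla f\|_2^2+\sup_{\theta\ge0}\Big\{\theta x-\frac{vn\theta^2}2
-\int\Lambda(\theta f^2)\Big\}\ge\I_n(x).
\end{equation}
Indeed, at the optimal $\theta$ we have $x=vn\theta+y$ with
$y=\int f^2\Lambda'(\theta f^2)$, and the supremum equals
$(x-y)^2/(2vn)+\Lambda_f^*(y)$.

Finally, Corollary~\ref{cor-main} follows from Theorem~\ref{th-main} when we replace
$J$ by its equivalent in \eqref{def-In}. The choice $y=0$ is optimal if and only if
$\xi\le\min_{y>0}(vK_dy^{\gamma-1}+y/2)$, and this minimum is $\xi_c$.

\section{Upper Bounds}\label{sec-ub}

The function $\I_n$ is not convex, so that one exponential Chebyshev inequality under
$P$ cannot be sharp. We first split the set of paths into few cells, and then choose
the parameter of the inequality in each cell.

\subsection{Averaging the local times}

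Set $\kappa_r=r^{-d}\big(1+2\sum_{k\ge1}\PP(|S(k)|_\infty<r)\big)$. Then
$\kappa_1=\kappa$, and $\kappa_r\le Cr^{2-d}$.

\begin{lemma}\label{lem-smooth}
Fix $c>0$ and $0<\eps\le1$. Let $G$ be admissible, with derivative $g$. Assume that
$\theta\le1$, $T\ge n^c$, $r$ divides $r'$, and $r'\le T^{0.49}$. For $n$ large and
$y>0$,
\[
\sum_zG(\theta\Pi_rl_n(z))\le(1+\eps)^2\Big(\sum_zG(\theta\Pi_{r'}l_n(z))
+\kappa_rn\theta^2+1\Big)+y,
\]
except on an event of probability at most
$\exp(-\eps y/(100\,\theta\|g\|_\infty T))$.
\end{lemma}

\begin{proof}
Define
\[
U_j=g\big(\theta\Pi_rl_j(S(j))\big),\qquad
U_j'=g\big(\theta\Pi_{r'}l_{j-T}(S(j))\big).
\]
When we go from $l_j$ to $l_{j+1}$, the function $\Pi_rl_j$ increases by $r^{-d}$ on
the $r$-cube of $S(j)$. Thus $\sum_zG(\theta\Pi_rl_j(z))$ increases by an amount
between $\theta U_j$ and $\theta U_j+\theta^2r^{-d}$. We use this for $r$ and for
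$r'$, together with $l_{j-T}\le l_j$, and obtain
\begin{equation}\label{telescope}
\sum_zG(\theta\Pi_rl_n(z))\le\theta\sum_{j<n}U_j+\frac{n\theta^2}{r^d},\qquad
\theta\sum_{j<n}U_j'\le\sum_zG(\theta\Pi_{r'}l_n(z)).
\end{equation}
Consider the $\F_{j-T}$-measurable functions $\phi=g(\theta\Pi_rl_{j-T})$ and
$\phi'=g(\theta\Pi_{r'}l_{j-T})$. Since $g$ is concave and $\Pi_{r'}\Pi_r=\Pi_{r'}$,
we have $\Pi_{r'}\phi\le\phi'=\Pi_{r'}\phi'$. Since $g$ is $2$-Lipschitz,
\[
U_j\le\phi(S(j))+\frac{2\theta}{r^d}\sum_{i=\max(j-T,0)}^{j-1}
\ind\{|S(j)-S(i)|_\infty<r\}.
\]
The last sum is independent of $\F_{j-T}$. Lemma~\ref{lem-flat} now gives
\[
\E[U_j\mid\F_{j-T}]\le(1+\eps)\E[U'_j\mid\F_{j-T}]+n^{-2}+\theta(\kappa_r-r^{-d}).
\]
This also holds for $j<T$, where $\phi=0$. We conclude by Lemma~\ref{lem-comp} and
\eqref{telescope}.
\end{proof}

\subsection{Reduction to few profiles}\label{sec-cells}

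\begin{proposition}\label{prop-cells}
Let $F$ be admissible, and let $\theta_n,\zeta_n$ be any sequences satisfying
\eqref{scales}. Fix $M,\eps>0$ and a finite set $\Theta\subset(0,\infty)$. For $n$
large, there are at most $e^{\eps\zeta_n}$ disjoint sets of paths, called cells, with
total probability at least $1-\exp(-\zeta_n\log^2n)$, with the following property.
For each cell $A$ there is $f_A\in H^1(\R^d)$ such that $\|f_A\|_2^2\le n$,
\begin{equation}\label{cell-1}
\PP(A)\le\exp\big(-D\|\nabla f_A\|_2^2+\eps\zeta_n\big),
\end{equation}
and, on $A$, for all $\theta\in\theta_n\Theta$,
\begin{equation}\label{cell-2}
\min\big(\Phi_\theta(l_n),M\zeta_n\big)\le\int F(\theta f_A^2)
+\kappa n\theta^2+\eps\zeta_n.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to take $\eps\le1$ and to prove \eqref{cell-2} with an error
$C\eps\zeta_n$, where $C$ does not depend on $\eps$.

\medskip\noindent{\it a) Two averaging scales.} Set $a=\theta_n^{0.6}$, and
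\[
r_1=\lfloor\theta_n^{-0.45}\rfloor,\quad T_1=\lfloor\theta_n^{-0.95}\rfloor,\qquad
r_2=r_1\lfloor\theta_n^{-0.3}\rfloor,\quad T_2=\lfloor\theta_n^{-1.55}\rfloor.
\]
Then $r_i\le T_i^{0.49}$, and both $\theta_nT_1$ and $\theta_naT_2$ are at most
$\theta_n^{0.05}$. Write $F=F_1+F_2$, where $F_2(u)=\int_0^uh(\min(t,a))\,dt$. Both
functions are convex and nonnegative, $F_1$ vanishes on $[0,a]$, and $F_2$ is
admissible with $F_2'\le2a$. Define
\[
\Psi_\theta(\mu)=\sum_zF_1(\theta\Pi_{r_1}\mu(z))+\sum_zF_2(\theta\Pi_{r_2}\mu(z)).
\]
By Jensen's inequality, $\Psi_\theta(\mu)\le\Phi_\theta(\mu)$. We apply
Lemma~\ref{lem-smooth} with $y=\eps\zeta_n$, first to $(G,r,r',T)=(F,1,r_1,T_1)$, and
then to $(F_2,r_1,r_2,T_2)$. Recall that $\kappa_{r_1}\to0$ and
$n\theta_n^2\le\zeta_n$. We obtain an event $\Omega$, with
$\PP(\Omega^c)\le\exp(-c\zeta_n\theta_n^{-0.05})$, on which
\begin{equation}\label{two-scales}
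\Phi_\theta(l_n)\le(1+\eps)^4\Psi_\theta(l_n)+\kappa n\theta^2+C\eps\zeta_n
\qquad\text{for all }\theta\in\theta_n\Theta.
\end{equation}

\noindent{\it b) Heavy cubes.} An $r_1$-cube is \emph{heavy} if
$\Pi_{r_1}l_n>a/(\theta_n\max\Theta)$ on it. An $r_2$-cube is \emph{heavy} if
$\Pi_{r_2}l_n>\eps$ on it. For $\theta\in\theta_n\Theta$, the other cubes contribute
at most $\eps n\theta^2$ to $\Psi_\theta(l_n)$. Since $d\ge3$, a heavy $r_i$-cube $B$
satisfies
\begin{equation}\label{heavy}
\sum_{z\in B}F(\theta\Pi_{r_i}l_n(z))\ge c\min(r_1^da^2,\,r_2^d\theta_n^2)
\ge c\,\theta_n^{-0.15}.
\end{equation}

Assume first that $\zeta_n<\log^2n$. A heavy $r_i$-cube receives at least $cr_i^d$
visits, whereas the mean number of visits is at most $Cr_i^2$ from any starting point.
By the Markov property, a heavy cube exists with probability at most
$Cn^d\exp(-cr_1^{d-2})$. We then take a single cell, made of the paths of $\Omega$
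with no heavy cube, and $f_A=0$. From now on, $\zeta_n\ge\log^2n$.

\medskip\noindent{\it c) The cells.} Let $N=\lceil\zeta_n\theta_n^{0.1}\rceil$. For
$i=1,2$, list the first $N$ heavy $r_i$-cubes in a fixed order, or all of them if
there are fewer, together with their numbers of visits. A cell is the set of paths of
$\Omega$ with two given lists. The number of cells is at most
$\exp(CN\log n)\le e^{\eps\zeta_n}$. We discard the cells of probability less than
$\exp(-\zeta_n\log^3n)$. The remaining ones have the required total probability.

Fix a cell $A$, and let $\mu=\E[l_n\mid A]$. On $A$, the functions $\mu$ and $l_n$
give the same mass to each listed cube. If one list has $N$ entries, then
\eqref{heavy} and Jensen's inequality give
$\Phi_\theta(\mu)\ge c\zeta_n\theta_n^{-0.05}\ge M\zeta_n$. Otherwise all heavy cubes
are listed, and
\[
\Psi_\theta(l_n)\le\Psi_\theta(\mu)+\eps n\theta^2\le\Phi_\theta(\mu)+\eps n\theta^2.
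\]
In view of \eqref{two-scales}, in both cases we have on $A$
\begin{equation}\label{discrete}
\min(\Phi_\theta(l_n),M\zeta_n)\le\min(\Phi_\theta(\mu),M\zeta_n)
+\kappa n\theta^2+C\eps\zeta_n.
\end{equation}

\noindent{\it d) From $\Z^d$ to $\R^d$.} Let $f_A$ be the multilinear interpolation of
$\sqrt\mu$. On a unit cube, $f_A$ is an average of the values at the corners, and
$\partial_if_A$ is an average of the increments along the edges of direction $i$. By
convexity, $\|f_A\|_2^2\le n$ and $D\|\nabla f_A\|_2^2\le\mathcal E(\sqrt\mu)$. Thus
\eqref{cell-1} follows from Lemma~\ref{lem-entropy}. Moreover,
\[
\big\|f_A-\sqrt{\mu(\lfloor\cdot\rfloor)}\big\|_2^2\le C\mathcal E(\sqrt\mu)
\le C\zeta_n\log^3n.
\]
The map $t\mapsto\sqrt{F(t^2)}$ is $\sqrt2$-Lipschitz, because $F(u)\ge uh(u)/2$. By
the triangle inequality in $L^2$,
\[
\Phi_\theta(\mu)^{1/2}\le\Big(\int F(\theta f_A^2)\Big)^{1/2}
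+C(\theta\zeta_n\log^3n)^{1/2}.
\]
The last term is $o(\sqrt{\zeta_n})$. Hence
$\min(\Phi_\theta(\mu),M\zeta_n)\le\int F(\theta f_A^2)+o(\zeta_n)$, and
\eqref{cell-2} follows from \eqref{discrete}.
\end{proof}

We record a consequence which is needed for the lower bound.

\begin{corollary}\label{cor-tight}
In the setting of Theorem~\ref{th-main}, and with $F=\Lambda$, for each $M'$ there is
$K$ such that $\PP(\Phi_{\theta_n}(l_n)>K\zeta_n)\le e^{-M'\zeta_n}$ for $n$ large.
\end{corollary}

\begin{proof}
If $\|f\|_2^2\le n$ and $D\|\nabla f\|_2^2\le(M'+3)\zeta_n$, then
$\int\Lambda(\theta_nf^2)\le C'\zeta_n$, where $C'$ depends only on $M'$ and $d$. For
$d\ge4$, this follows from \eqref{sobolev} and $\theta_n^d\zeta_n^2\le1$. For $d=3$,
it follows from $\|f\|_4^4\le C\sqrt n\,\zeta_n^{3/2}$ and
$\theta_n^2\sqrt{n\zeta_n}\le1$. Apply Proposition~\ref{prop-cells} with $\eps=1$,
$\Theta=\{1\}$ and $M=K=C'+\kappa+2$. The cells with
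$D\|\nabla f_A\|_2^2>(M'+3)\zeta_n$ have total probability at most
$e^{-(M'+1)\zeta_n}$. On the other cells, $\Phi_{\theta_n}(l_n)<K\zeta_n$.
\end{proof}

\subsection{Upper bound in Theorem~\ref{th-main}}

Fix $0<\eps<1$. Choose a multiple $K$ of $\eps$ such that
$\eps K\zeta_n\ge\I_n(x_n)$ for all large $n$. Apply Proposition~\ref{prop-cells} with
$F=\Lambda$, $\Theta=\{\eps,2\eps,\dots,K\}$ and $M=K+\kappa K^2+2$. For a cell $A$,
consider the concave function
\[
\phi(\theta)=(1-\eps)\theta x_n-\frac{vn\theta^2}2-\int\Lambda(\theta f_A^2).
\]
Let $\theta^*$ be its maximizer, and let $\theta$ be the largest point of
$\theta_n\Theta\cup\{0\}$ which is at most $\theta^*$. Then $\phi(\theta)\ge0$, so
that $\int\Lambda(\theta f_A^2)\le K\zeta_n$. The right hand side of \eqref{cell-2} is
thus less than $M\zeta_n$, and it bounds $\Phi_\theta(l_n)$ itself. By
Lemma~\ref{lem-site}, and since $\kappa+b=v/2$, we have on $A$
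\[
Q(W_n\ge x_n)\le e^{-\theta x_n+\Gamma_n(\theta)}
\le\exp\big(-\phi(\theta)-\eps\theta x_n+2\eps\zeta_n\big).
\]
If $\theta=K\theta_n$, then $\eps\theta x_n\ge\I_n(x_n)$. Otherwise
$\theta^*-\theta\le\eps\theta_n$, and $\phi'\le x_n$ gives
$\phi(\theta)\ge\phi(\theta^*)-\eps\zeta_n$; we then use \eqref{cell-1} and
\eqref{I-dual}. Summing over the cells, we get
\[
P(W_n\ge x_n)\le e^{-\zeta_n\log^2n}
+\exp\Big(-\min\big(\I_n(x_n),\I_n((1-\eps)x_n)\big)+5\eps\zeta_n\Big).
\]
Since $\I_n(x_n)\asymp\zeta_n$, the upper bound follows from \eqref{I-cont}.

\subsection{Upper bound in Theorem~\ref{th-edge}}\label{sec-ubedge}

By monotonicity, we can assume that $m_n\ge n^{d/(d+2)}$. Set
\begin{equation}\label{def-LV}
L=\log(n/m_n),\qquad V=(n/L)^{\frac d{d+2}}.
\end{equation}
The right hand side of \eqref{edge} is $\chi_dVL$, and $nV^{-2/d}=VL$. The event under
study is $\{\sum_z\check q_n(z)^2\le m_n\}$.

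Let $t=V/m_n\le1$. The Berry--Esseen theorem gives
$E_Q[e^{-tq_l^2}]\le C(tl)^{-1/2}$, and the Paley--Zygmund inequality gives
$E_Q[e^{-tq_l^2}]\le1-c\min(tl,1)$. Let $u=lV/n$, so that $tl=ue^L$. For each fixed
$K$, uniformly in $l\ge1$,
\[
-\log E_Q[e^{-tq_l^2}]\ge\max\Big(c\log(1+ue^L),\ \frac{L+\log u}2-C\Big)
\ge(1-o(1))\frac L2(1-e^{-Ku}).
\]
For the last inequality, use the first term and its concavity when $u\le c/K$, and the
second term when $u>c/K$.

Take $F(u)=u-1+e^{-u}$, $\theta_n=V/n$ and $\zeta_n=V$. Then $F$ is admissible,
\eqref{scales} holds, and $n\theta_n^2=o(V)$. By Chebyshev's inequality,
\[
P(\check X_n\le-n+m_n)\le e^V\,\E\Big[\exp\Big(-(1-o(1))\frac L2
\big(KV-\Phi_{K\theta_n}(l_n)\big)\Big)\Big].
\]
Note that $\Phi_{K\theta_n}(l_n)\le KV$. We apply Proposition~\ref{prop-cells} with
$\Theta=\{K\}$, $M=K$ and $\eps$ arbitrarily small, and write
$f_A^2=\frac nVg^2(\cdot/V^{1/d})$. Since $L\le\log n$, the paths outside the cells
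are negligible. We obtain $\log P(\check X_n\le-n+m_n)\le-(\chi(K)-o(1))VL$, where
\[
\chi(K)=\inf_{\|g\|_2\le1}\Big\{D\|\nabla g\|_2^2+\frac12\int(1-e^{-Kg^2})
+\frac K2(1-\|g\|_2^2)\Big\}.
\]
It remains to check that $\liminf_{K\to\infty}\chi(K)\ge\chi_d$. Take $g\ge0$ for
which the expression in braces is at most $\chi_d$. Let $\delta=K^{-1/4}$ and
$m=\int(1-e^{-Kg^2})/(1-e^{-\sqrt K})$, which is bounded. Then $|\{g>\delta\}|\le m$,
and $\int_{g\le\delta}g^2\le\delta^2m$ by concavity. Hence
\[
1\ge\|(g-\delta)_+\|_2^2\ge1-\frac{2\chi_d}K-\delta^2m-2\delta\sqrt m
\longrightarrow1.
\]
By the Faber--Krahn inequality, $D\|\nabla f\|_2^2+\frac12|\{f\ne0\}|\ge\chi_d$ when
$\|f\|_2=1$. We apply it to $f=(g-\delta)_+/\|(g-\delta)_+\|_2$, and the claim
follows.

\section{Lower Bounds}\label{sec-lb}

We first build an event for the walk on which $\Phi_\theta(l_n)$ is large for all
$\theta$ of order $\theta_n$. We then tilt the charges.

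\subsection{On localizing the walk}

\begin{lemma}\label{lem-local}
Let $f,\psi\in C_c^\infty(\R^d)$, with $\psi\ge0$ and $0<m<\int\psi f^2$. Assume that
$R_n\to\infty$ and $s_n/R_n^2\to\infty$, and let $t_n=\lfloor s_n\|f\|_2^2\rfloor$.
Then
\[
\PP\Big(\sum_{k<t_n}\psi\Big(\frac{S(k)}{R_n}\Big)\ge ms_n\Big)\ge
\exp\Big(-\frac{s_n}{R_n^2}\big(D\|\nabla f\|_2^2+o(1)\big)\Big).
\]
\end{lemma}

\begin{proof}
By homogeneity, we can assume that $\|f\|_2=1$. Let $B$ be the Brownian motion with
generator $D\Delta$, let $U$ be an open ball containing $0$ and the support of $f$, and
let $m<m_1<m_2<\int\psi f^2$. By the Donsker--Varadhan lower bound \cite{DV}, as
$\tau\to\infty$, the probability that $B$, started at $0$, stays in $U$ up to time
$\tau$ with $\int_0^\tau\psi(B_t)dt>m_2\tau$ is at least
$\exp(-\tau(D\|\nabla f\|_2^2+o(1)))$.

Choose $\delta>0$ such that $\psi$ varies by less than $(m_2-m_1)/2$ over distances
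$\delta$. We translate the above paths, and use one more unit of time to come back near
the origin. Thus, for $\eps>0$ and $\tau$ large, the event
\[
\Big\{\int_0^\tau\psi(B_t)dt>m_1\tau,\ |B_\tau|<\delta\Big\}
\]
has probability at least $2\exp(-\tau(D\|\nabla f\|_2^2+\eps))$, from any starting point
in the closed ball of radius $\delta$. This event is open. By the invariance principle
and compactness of the ball, half of this bound holds for the rescaled walk over
$\lfloor\tau R_n^2\rfloor$ steps, uniformly in the starting point. We conclude by the
Markov property along successive blocks of this length.
\end{proof}

\subsection{Short loops in dimension 3}

When $d=3$ and $x_n\asymp x_n^*$, the walk is folded for a time of order $n$, and its
short loops still matter. The next lemma shows that the two contributions to
$\|l_n\|_2^2$ add up.

\begin{lemma}\label{lem-reverse}
Assume $d=3$, and let $r=\lfloor n^{1/5}\rfloor$. For each $M$, there are $C$ and
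$\eps_n\to0$ such that, with probability at least $1-\exp(-Mn^{1/3})$,
\[
\|l_n\|_{5/2}^{5/2}\le Cn,\qquad\text{and}\qquad
\|l_n\|_2^2\ge\|\Pi_rl_n\|_2^2+(\kappa-\eps_n)n.
\]
\end{lemma}

\begin{proof}
The first bound comes from \eqref{qnorm}. Let $T=\lfloor n^{1/2}\rfloor$ and
$k=\lfloor n^{1/10}\rfloor$, and set
\[
\phi_j=\min(l_{j-T},k),\qquad N_j=\min\big((l_j-l_{j-T})(S(j)),k\big).
\]
For $j\ge T$, $N_j$ is independent of $\F_{j-T}$. Its mean $e_n$ does not depend on $j$,
and $e_n\to c_d$ by time reversal. For $j\ge T$, define
\[
U_j=\Pi_r\phi_j(S(j))+e_n,\qquad U_j'=\phi_j(S(j))+N_j,
\]
and let both be $0$ for $j<T$. Fix $0<\eps\le1$. By Lemmas~\ref{lem-flat} and
\ref{lem-comp}, outside an event of probability $\exp(-cn^{2/5})$,
\begin{equation}\label{rev-1}
\sum_{j<n}U_j\le(1+\eps)^2\sum_{j<n}U_j'+\eps n.
\end{equation}
On one hand, $\sum_jU_j'\le\sum_jl_j(S(j))=\frac12(\|l_n\|_2^2-n)$. On the other hand,
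\[
\Pi_r\phi_j\ge\Pi_rl_j-Tr^{-3}-\Pi_r(l_n-k)_+,\qquad
\sum_{j<n}\Pi_rl_j(S(j))=\tfrac12\big(\|\Pi_rl_n\|_2^2-nr^{-3}\big).
\]
Since $Tr^{-3}\to0$, this gives
\[
\sum_{j<n}U_j\ge\tfrac12\|\Pi_rl_n\|_2^2+c_dn-\|(l_n-k)_+\|_2\|l_n\|_2-o(n).
\]
When the first bound of the lemma holds, $\|l_n\|_2^2\le Cn$ and
$\|(l_n-k)_+\|_2^2\le Cn/\sqrt k$. Then \eqref{rev-1} yields
$\|l_n\|_2^2\ge\|\Pi_rl_n\|_2^2+\kappa n-C'\eps n$. Finally, we let $\eps$ tend to $0$
slowly.
\end{proof}

\subsection{Lower bound in Theorem~\ref{th-main}}

Fix a small $\eps>0$, and let $y_n$ be a minimizer in the definition of
$\I_n((1+\eps)x_n)$. By \eqref{I-cont}, it is enough to show that
\begin{equation}\label{lb-goal}
-\log P(W_n\ge x_n)\le(1+\eps)\,\I_n((1+\eps)x_n)+o(\zeta_n).
\end{equation}
We may pass to subsequences, and we assume that
\[
x_n/n\to\xi<1,\qquad y_n/x_n\to y\in[0,1+\eps],\qquad
n\theta_n^2/\zeta_n=n\zeta_n/x_n^2\to w\in[0,1].
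\]
Recall that $\I_n((1+\eps)x_n)=O(\zeta_n)$. Hence, if $w=0$, then $y=1+\eps$. If $y>0$,
then $J_n(y_n)\asymp J_n(x_n)\asymp\zeta_n$. Also, if $w>0$, then $\xi=0$.

\medskip\noindent{\it a) The folded part.}
We claim that there are $t_n\le n$ and $\psi_n:\Z^d\to[0,1)$ such that the event
$A_n=\{\langle\psi_n,l_{t_n}\rangle\ge y_n\ind_{\{y>0\}}\}$ satisfies
\begin{equation}\label{lb-fold}
-\log\PP(A_n)+\sum_zI(\psi_n(z))\le(1+\eps)J_n(y_n).
\end{equation}
If $y=0$, take $t_n=0$ and $\psi_n=0$. If $y>0$, \eqref{lb-fold} follows from
Lemma~\ref{lem-local}, Lemma~\ref{lem-J} and the convergence of Riemann sums, with the
following choices. All functions are in $C_c^\infty$, by Remark~\ref{rem-smooth}.
\begin{itemize}
\item If $\xi>0$, take $(f,\psi)$ nearly optimal for $J(y\xi)$, with
$\int\psi f^2>y\xi$. Let $s_n=n$, $R_n=n^{1/(d+2)}$ and $\psi_n=\psi(\cdot/R_n)$.
\item If $\xi=0$ and $d\ge4$, take $(f,\psi)$ nearly optimal for $K_d$, with
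$\int\psi f^2>1$. Let $s_n=y_n$, $R_n=y_n^{1/(d+2)}$ and $\psi_n=\psi(\cdot/R_n)$. Here
$t_n=o(n)$.
\item If $\xi=0$ and $d=3$, take $f$ nearly optimal in \eqref{K-quartic}, and
$\psi=(1+\delta)f^2/\|f\|_4^4$ with $\delta>0$ small. Let $s_n=n$,
$R_n=n^{3/5}y_n^{-2/5}$ and $\psi_n=\frac{y_n}n\psi(\cdot/R_n)$. Here
$n/R_n^2=y_n^{4/5}n^{-1/5}$, and
$\sum_zI(\psi_n(z))\sim\frac14y_n^{4/5}n^{-1/5}\int\psi^2$.
\end{itemize}
Along a subsequence, $\zeta_n^{-1}\sum_zI(\psi_n(z))$ has a finite limit $\iota$. For any
$\mu\ge0$ and $\theta\ge0$,
\begin{equation}\label{young}
\Phi_\theta(\mu)\ge\theta\langle\psi_n,\mu\rangle-\sum_zI(\psi_n(z)).
\end{equation}

\noindent{\it b) The short loops.}
We now find $K$ and $A_n'\subset A_n$, with $\PP(A_n')\ge\frac12\PP(A_n)$, such that
uniformly on $A_n'$, for each fixed $s>0$,
\begin{equation}\label{lb-Phi}
\Phi_{\theta_n}(l_n)\le K\zeta_n,\qquad
\Phi_{s\theta_n}(l_n)\ge\big(sy-\iota+\kappa ws^2-o(1)\big)\zeta_n.
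\end{equation}
Since $\PP(A_n)\ge e^{-C\zeta_n}$, Corollary~\ref{cor-tight} gives the first bound outside
an event of probability $o(\PP(A_n))$. For the second bound, let $\theta=s\theta_n$. There
are three cases.

If $w=0$, we apply \eqref{young} to $\mu=l_n$.

If $w>0$, and either $y=0$ or $d\ge4$, then $t_n=o(n)$. The norms of $l'=l_n-l_{t_n}$ are
independent of $A_n$. With probability tending to $1$, we have
$\|l'\|_2^2\ge(\kappa-o(1))n$ and $\|l'\|_3^3\le Cn$. By superadditivity,
\[
\Phi_\theta(l_n)\ge\Phi_\theta(l_{t_n})+\theta^2\|l'\|_2^2-\tfrac43\theta^3\|l'\|_3^3,
\]
and we apply \eqref{young} to $\mu=l_{t_n}$.

If $w>0$, $y>0$ and $d=3$, then $x_n\asymp n^{2/3}$ and
$\zeta_n\asymp R_n\asymp n^{1/3}$. We use Lemma~\ref{lem-reverse} with $M$ large. Outside
an event of probability $o(\PP(A_n))$,
\[
\Phi_\theta(l_n)\ge\theta^2\|l_n\|_2^2-C\theta^{5/2}n
\ge\Phi_\theta(\Pi_rl_n)+\kappa n\theta^2-o(\zeta_n).
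\]
We apply \eqref{young} to $\mu=\Pi_rl_n$, and note that
$|\langle\psi_n,\Pi_rl_n-l_n\rangle|\le Cy_nr/R_n=o(y_n)$.

\medskip\noindent{\it c) Tilting the charges.}
For each $n$, fix a path of $A_n'$ which minimizes $Q(W_n\ge x_n)$, and let
$\varphi_n(s)=\Phi_{s\theta_n}(l_n)/\zeta_n$. We have
$\Lambda(su)\le\max(s,s^2)\Lambda(u)$ and $u^2\Lambda''(u)\le2\Lambda(u)$. Therefore
\[
0\le\varphi_n(s)\le K\max(s,s^2),\qquad 0\le\varphi_n''(s)\le2\varphi_n(s)/s^2.
\]
By Ascoli's theorem and Lemma~\ref{lem-site}, along a subsequence,
$\Gamma_n(s\theta_n)/\zeta_n$ converges for all $s\ge0$ to a function $\varphi(s)$. This
function is convex, continuous, of class $C^1$ on $(0,\infty)$, and $\varphi(0)=0$. By
\eqref{lb-Phi},
\begin{equation}\label{lb-phi}
\varphi(s)\ge sy-\iota+\tfrac12vws^2.
\end{equation}
Since $w>0$ or $y>1$, the number $s_0=\inf\{s>0:\varphi'(s)>1\}$ is finite. Let $s>s_0$.
Under the law $\exp(s\theta_nW_n-\Gamma_n(s\theta_n))\,dQ$, the exponential Chebyshev
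inequality shows that $W_n/x_n\to\varphi'(s)>1$ in probability. Hence
\[
-\log Q(W_n\ge x_n)\le\big(s\varphi'(s)-\varphi(s)+o(1)\big)\zeta_n.
\]
As $s\downarrow s_0$, $s\varphi'(s)-\varphi(s)$ tends to $s_0-\varphi(s_0)$. By
\eqref{lb-phi}, this is at most $\iota$ if $w=0$, and at most
$\iota+(1+\eps-y)^2/(2vw)$ if $w>0$. In both cases, on $A_n'$,
\[
-\log Q(W_n\ge x_n)\le\sum_zI(\psi_n(z))+\frac{((1+\eps)x_n-y_n)^2}{2vn}+o(\zeta_n).
\]
Together with \eqref{lb-fold}, this proves \eqref{lb-goal}.

\subsection{Lower bound in Theorem~\ref{th-edge}}

Let $L,V$ be as in \eqref{def-LV}, and let $R$ be the minimizer in the definition of
$\chi_d$. The ball of radius $RV^{1/d}$ contains $N\sim\omega_dR^dV$ sites. By the
classical confinement estimate, the walk stays in this ball up to time $n$ with
probability $\exp(-(D\lambda_dR^{-2}+o(1))VL)$.

By the Berry--Esseen theorem and Chebyshev's inequality,
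$Q(q_l^2\le t)\ge c(1+l/t)^{-1/2}$ for all $l$, as soon as $t$ is large. We take
$t=m_n/N\to\infty$. For a confined path, by concavity of the logarithm,
\[
Q\big(\check q_n(z)^2\le t\ \text{for all }z\big)\ge c^N(1+n/m_n)^{-N/2}
=\exp\big(-(\tfrac12\omega_dR^d+o(1))VL\big).
\]
This proves \eqref{edge}.

Now let $\eta=\pm1$ and $1\le m_n\le n^{d/(d+2)}$, and take $L=\frac2{d+2}\log n$ in the
definition of $V$. Start from a confined path with $n-N$ monomers. Insert a pause at the
first visit to each site with odd local time, and add pauses at the end to reach $n$
monomers. This map is at most $2^N$-to-one, and it multiplies the probability of a path by
$D^N$. So, at an extra cost $e^{-O(V)}$, all local times but at most one are even. For such
a path, $\sum_z\check q_n(z)^2\le1$ with probability at least $c^N(1+n/N)^{-N/2}$. Since
$\log(n/N)\sim L$, the proof is complete.

\section{Proof of Proposition~\ref{prop-gibbs}}\label{sec-gibbs}

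In this section, $\rho=n^{2/(d+2)}$, $\zeta=n/\rho$, $\theta=\beta/\rho$ and $v=4c_d$. By
Lemma~\ref{lem-J}, $J(\xi)/\xi\ge K_d\xi^{\gamma-1}$. Thus $0<\beta_c<\infty$, and the
infimum defining $\beta_c$ can be restricted to $\xi\ge\xi_*$, for some $\xi_*>0$. It
follows that $\mathsf F(\beta)=0$ for $\beta\le\beta_c$, and
$\mathsf F(\beta)\ge\xi_*(\beta-\beta_c)$ for $\beta>\beta_c$. Theorem~\ref{th-main} and the
continuity of $J$ give $\log P(H_n\le-\xi n)\sim-\zeta J(\xi)$ for $0<\xi<1$. Since
$-H_n\le n$, we obtain (i) by cutting $[0,1]$ into small intervals.

Under $P_{n,\beta}$, the walk has density $e^{\Gamma_n(\theta)}/Z_n(\beta)$ with respect to
$\PP$. We shall use that, for $n$ large and $1\le l\le n$,
\begin{equation}\label{pm1}
\theta^2l(l-1)-C\theta^3l^3\le\Gamma(\theta,l)\le\min\big(\theta^2l(l-1),\,\theta l\big).
\end{equation}
To see this, note that $Y_l\le l$, $E_Q[Y_l^2]=2l(l-1)$, $E_Q[Y_l^3]=-8l(l-1)(l-2)$ and
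$E_Q[Y_l^4]\le Cl^4$. For $l\ge3$ and $\theta l\le u_0$, with $u_0$ small, \eqref{pm1}
follows from a Taylor expansion, in which the negative third order term dominates the
remainder. For $l\le2$, we have $\Gamma(\theta,1)=0$ and
$\Gamma(\theta,2)=\log\cosh2\theta$. For $\theta l>u_0$, we use $\Gamma\ge0$,
Lemma~\ref{lem-site}, and $\Lambda(u)\le(1-c)u^2$ for $u\ge u_0$.

\paragraph{The case $\beta>\beta_c$.}
Write $\mathsf F=\mathsf F(\beta)>0$. By (i),
$P_{n,\beta}(\Gamma_n(\theta)\le\mathsf F\zeta/2)\to0$. By \eqref{pm1}, the sites with
$l_n(z)<\rho/a$ contribute at most $\beta^2\zeta/a$ to $\Gamma_n(\theta)$, which is less
than $\mathsf F\zeta/8$ for $a$ large. Fix $1<q<d/(d-2)$. If the sites with $l_n(z)>a\rho$
contribute more than $\mathsf F\zeta/8$, then $\|l_n\|_q^q\ge c(a\rho)^{q-1}n$. By
\eqref{qnorm}, this has $\PP$-probability at most $C\exp(-ca^{2/d}\zeta)$. As the density
is at most $e^{\beta\zeta}$, this event is negligible under $P_{n,\beta}$ for $a$ large.
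The remaining sites then contribute at least $\mathsf F\zeta/4$, and each of them at most
$\beta a$. This proves (ii).

\paragraph{The case $\beta<\beta_c$.}
Let $x=vn\theta$. By Theorem~\ref{th-main}, and since $\I_n(x)\le x^2/(2vn)$,
\[
\log Z_n(\beta)\ge\theta x+\log P(H_n\le-x)\ge(1-o(1))\frac{vn\theta^2}2.
\]
Conversely, fix $\xi_0<1$ and a small $\eps>0$ with $(1-\eps)\xi_0\beta_c>\beta$. Since
Theorem~\ref{th-main} holds for all sequences, it holds uniformly in
$\sqrt n\log n\le x\le\xi_0n$. Also, $(1-\eps)J_n(y)\ge\theta y$. Hence, in this range,
\[
\theta x+\log P(H_n\le-x)\le\theta x-(1-\eps)\I_n(x)\le\frac{vn\theta^2}{2(1-\eps)}.
\]
Moreover $e^{\theta n}P(H_n\le-\xi_0n)\le1$. As $H_n$ is an integer,
\[
Z_n(\beta)\le e^{\theta\sqrt n\log n}+n\exp\Big(\frac{vn\theta^2}{2(1-\eps)}\Big)+1.
\]
This proves (iii), because $vn\theta^2/2=2c_d\beta^2n^{(d-2)/(d+2)}$.

We now assume $d=3$, and prove (iv). Let
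\[
\Delta_n=\theta^2\big(\|l_n\|_2^2-\E\|l_n\|_2^2\big),\qquad
a_n=\theta^2\big(\E\|l_n\|_2^2-n\big)\ge0.
\]
By \eqref{pm1},
\begin{equation}\label{sandwich}
\Delta_n-C\theta^3\|l_n\|_3^3\le\Gamma_n(\theta)-a_n\le\Delta_n.
\end{equation}
We need a rough concentration bound for $\Delta_n$; see \cite[Section 5]{Ch} for sharper
results. Let $G_m(z)=\sum_{t\le m}\PP(S(t)=z)$. The $k$-th increment of the martingale
$\E[\|l_n\|_2^2\mid\F_k]$ is
\[
2\sum_{i<k}\Big(G_{n-1-k}(S(k)-S(i))
-\E\big[G_{n-1-k}(S(k)-S(i))\mid\F_{k-1}\big]\Big).
\]
The discrete gradient of $\PP(S(t)=z)$ is at most $Ct^{-2}e^{-c|z|^2/t}$, by \cite{HS}.
Thus the gradient of $G_m$ is at most $C(1+|z|)^{-2}$, and the increment is bounded in
absolute value by $C\sum_{i<k}(1+|S(k-1)-S(i)|)^{-2}$. Now
\[
\sup_z\mathbb E_z\Big[\sum_{i<n}(1+|S(i)|)^{-2}\Big]\le C\log n.
\]
By time reversal and Kac's moment formula, the increment has $L^p$ norm at most
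$Cp\log n$. Burkholder's inequality, whose constant is $O(p)$, gives
\[
\|\Delta_n\|_{L^p}\le Cp^2\theta^2\sqrt n\log n\le Cp^2n^{-3/10}\log n,\qquad p\ge2.
\]
In particular $\Delta_n\to0$ in probability. Since $\theta^3n\to0$, \eqref{sandwich} shows
that $e^{\Gamma_n(\theta)-a_n}\to1$ in $\PP$-probability. The choice $p=\sqrt t\,n^{1/7}$
also gives
\[
\PP(\Delta_n>t)\le\exp(-\sqrt t\,n^{1/7})\qquad\text{for all }t\ge1.
\]
For $t\le n^{1/4}$, this is at most $e^{-3t}$. Hence
$e^{\Gamma_n(\theta)-a_n}\ind\{\Delta_n\le n^{1/4}\}$ is bounded in $L^2$. Finally, fix
$p>1$ with $p\beta<\beta_c$. By Jensen's inequality,
$\E[e^{p\Gamma_n(\theta)}]\le Z_n(p\beta)$. By H\"older's inequality and (iii),
\[
\E\big[e^{\Gamma_n(\theta)}\ind\{\Delta_n>n^{1/4}\}\big]
\le\exp\big(Cn^{1/5}-(1-1/p)\,n^{15/56}\big)\longrightarrow0.
\]
Therefore $e^{\Gamma_n(\theta)-a_n}\to1$ in $L^1(\PP)$, which gives the convergence in
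total variation. The last claim of (iv) follows, since
$\PP(\max_zl_n(z)\ge b\log n)\le Cn\,e^{-cb\log n}$. \qed

\end{document}
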